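# A short proof of the Heckenberger–Vendramin theorems on five quandles and on Nichols algebras over $T$ and $\Gamma_4$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathbb K$ be any field and $G$ a non-abelian group, and write $x\triangleright y=xyx^{-1}$. A *pair* $(V,W)$ consists of two finite-dimensional absolutely simple Yetter–Drinfeld modules over $G$ such that the supports $X=\operatorname{supp}V$ and $Y=\operatorname{supp}W$ together generate $G$, and $c^2\neq\mathrm{id}$ on $V\otimes W$. Call the pair *finite* if it admits all reflections and its Weyl groupoid is finite.

We write $M(x,\rho)$ for the module with support $x^G$ whose component of degree $x$ is the representation $\rho$ of the centralizer. Put $(k)_{\mathsf t}=1+\mathsf t+\dots+\mathsf t^{k-1}$.

Let
$$\Gamma_n=\langle g,h,\epsilon\mid hg=\epsilon gh,\ g\epsilon=\epsilon^{-1}g,\ h\epsilon=\epsilon h,\ \epsilon^n=1\rangle .$$
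Let $T$ be generated by a central element $z$ and by $x_1,\dots,x_4$, subject to $x_i\triangleright x_j=x_{\pi_i(j)}$, where $\pi_1,\dots,\pi_4$ are $(243),(134),(142),(123)$. We use the same letters in quotients.

Five conjugation quandles occur:

- $Z_2^{2,2}$, $Z_3^{3,2}$, $Z_4^{4,2}$ are $Q_n=\{h,\epsilon^{-1}h\}\cup\langle\epsilon\rangle g\subset\Gamma_n$ for $n=2,3,4$.
- $Z_3^{3,1}$ consists of $1$ and the transpositions in $S_3$.
- $Z_T^{4,1}$ consists of $1$ and a class of 3-cycles in $A_4$.

We prove all three main theorems of [HV3].

**Theorem A.** *If $(V,W)$ is a finite pair, in particular if $\dim\mathfrak B(V\oplus W)<\infty$, then $X\cup Y$ is isomorphic to one of*
$$Z_T^{4,1},\quad Z_2^{2,2},\quad Z_3^{3,1},\quad Z_3^{3,2},\quad Z_4^{4,2},$$
*and $G$ is a quotient of its enveloping group, which is $T,\Gamma_2,\Gamma_3,\Gamma_3,\Gamma_4$ respectively.*

**Theorem B.** *Let $G$ be a quotient of $T$, and let $V=M(z,\rho)$, $W=M(x_1,\sigma)$ form a pair. The following are equivalent.*

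1. *$\mathfrak B(V\oplus W)$ is finite-dimensional.*
2. *The pair is finite.*
3. *$\deg\rho=1$, $\sigma(x_1)=-1$, $\sigma(x_2x_3)=1$, and $\lambda=\rho(x_1)\sigma(z)$ satisfies $\lambda^2-\lambda+1=0$ and $\lambda\rho(z)=1$.*

*In this case the Weyl groupoid is standard of type $G_2$, and the Hilbert series is*
$$(d)_{t_1}(d)_{t_1t_2^3}(d)_{t_1^2t_2^3}\;p(t_2)\,p(t_1t_2)\,p(t_1t_2^2),$$
*with the following data.*

| characteristic | $d$ | $p(\mathsf t)$ | dimension |
|---|---|---|---|
| $\neq2,3$ | 6 | $(2)_{\mathsf t}^2(3)_{\mathsf t}(6)_{\mathsf t}$ | $6^3\,72^3$ |
| $3$ | 2 | $(2)_{\mathsf t}^2(3)_{\mathsf t}(6)_{\mathsf t}$ | $2^3\,72^3$ |
| $2$ | 3 | $(2)_{\mathsf t}^2(3)_{\mathsf t}^2$ | $3^3\,36^3$ |

The arXiv text of [HV3] has $d=6$ in characteristic 3 as well. This needs the correction above: there $\rho(z)=-1$, so setting $t_2=0$ must give $1+t_1$.

**Theorem C.** *Let $G$ be a quotient of $\Gamma_4$ with $\epsilon^2\ne1$, and let $V=M(h,\rho)$, $W=M(g,\sigma)$ form a pair. The following are equivalent.*

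1. *$\mathfrak B(V\oplus W)$ is finite-dimensional.*
2. *The pair is finite.*
3. *$\rho(h)=\sigma(g)=-1$, $\rho(\epsilon)=\rho(g^2)\sigma(\epsilon^{-1}h^2)$ and $\rho(\epsilon)^2=-1$.*

*In this case the Weyl groupoid is standard of type $B_2$, and the Hilbert series is*
$$(1+t_2)^4(1+t_2^2)^2(1+t_1t_2)^4(1+t_1^2t_2^2)^2\,f(t_1)\,f(t_1t_2^2).$$
*In characteristic $\neq2$, $f=(1+\mathsf t)^2(1+\mathsf t^2)$ and the dimension is $8^2\,64^2$. In characteristic 2, $f=(1+\mathsf t)^2$ and the dimension is $4^2\,64^2$.*

### Previous proofs

These theorems are due to Heckenberger and Vendramin [HV3]. They prove B and C by computing every iterated adjoint module in explicit bases, with a separate analysis of the two-dimensional representations of $T$. They deduce A from B, C and the support classification of [HV2], which is itself a long case analysis.

The full rank two classification [HV4] builds on these results. Li's 2026 extension to twisted categories [Li] follows the same strategy and reduces to [HV3] for the untwisted calculations over $T$. I know of no shorter proof in the literature.

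### What is new

- Theorem A is proved first and directly. The proof uses neither B and C, nor the classification in [HV2], nor a list of small quandles. The key is that a Cartan entry $-3$ need only be considered when it lies between two entries $-1$. The support of $(\operatorname{ad}W)^3(V)$ is then commutative.
- In B and C, simplicity of the second adjoint module becomes divisibility of $\mathsf t^3-\kappa$ or $\mathsf t^4-1$ by one explicit polynomial.
- The top adjoint module is the image of the sum of all elements of $A_4$ or $\mathbb Z/4$. The next one vanishes because $w^2=0$. No action tables and no list of representations of $T$ are needed.

From outside we use only the general reflection theory and the small Nichols algebras stated in Section 2. All of these are also inputs to [HV3].

## 2. Standard facts

Let $-a_{12}$ be the largest $m$ with $(\operatorname{ad}V)^m(W)\neq0$, if it exists. Then $R_1(V,W)=(V^*,(\operatorname{ad}V)^{-a_{12}}(W))$. Define $a_{21}$ and $R_2$ symmetrically, and put $a_{ii}=2$ and $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$ on $\mathbb Z^2$.

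The iterated reflections of a pair are its *objects*. The *real roots* are the vectors $s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, each reflection being taken at the object reached so far.

**(F1)** [AHS, §3]. Reflections consist of simple modules, $R_i^2\cong\mathrm{id}$, and $R_i$ preserves $a_{ij}$. If $\mathfrak B(V\oplus W)$ is finite-dimensional, the pair is finite.

**(F2)** [HS2, Cor. 2.4, Thm. 2.6]. A pair admitting all reflections is finite if and only if it has finitely many real roots. In that case $\mathfrak B(V\oplus W)\cong\bigotimes_\beta\mathfrak B(M_\beta)$ as $\mathbb N_0^2$-graded Yetter–Drinfeld modules, where $\beta$ runs over the positive real roots. The module $M_\beta$ has degree $\beta$. For a suitable expression $\beta=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, it is isomorphic to the $i_k$-th entry of an object.

**(F3)** [HS1, Thm. 7.2(3)]. For a finite pair, each $(\operatorname{ad}V)^m(W)$ and $(\operatorname{ad}W)^m(V)$ is simple or zero.

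**(F4)** The braiding $c(w_i\otimes w_j)=-w_{\pi_i(j)}\otimes w_i$ has a Nichols algebra with the Hilbert series $p$ of Theorem B ([AG, Thm. 6.15], [GHV, Prop. 5.6]). A two-dimensional diagonal braiding with $q_{11}=q_{22}=-1$ gives $(1+\mathsf t)^2$ if $q_{12}q_{21}=1$, and $(1+\mathsf t)^2(1+\mathsf t^2)$ if $q_{12}q_{21}=-1\ne1$ (types $A_1\times A_1$ and $A_2$, see [H]).

Reflections and Nichols algebras commute with extension of scalars, so **we assume $\mathbb K$ algebraically closed**.

Every object is again a pair. Indeed, the reflected supports still generate $G$, and each of $a_{12}=0$ and $a_{21}=0$ is equivalent to $c^2=\mathrm{id}$. By (F1), (1) implies (2) in Theorems B and C.

The *twist* $\theta$ of a Yetter–Drinfeld module acts on the component of degree $x$ by $x$. It is a natural automorphism, and
$$\theta_{U\otimes U'}=c^2(\theta_U\otimes\theta_{U'}).\tag{2.1}$$
On a simple module $U$ it is a scalar $q_U$, and $q_{U^*}=q_U$.

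We also use a fact from linear algebra.

**Rank test.** Let $J$ be an operator on an $n$-dimensional space with minimal polynomial $\chi$ of degree $n$, and let $\phi$ have degree $n-1$. Then $\phi(J)$ has rank $n-\deg\gcd(\phi,\chi)\ge1$. The rank is one if and only if $\phi\mid\chi$.

## 3. Four lemmas

Put $L_m=(\operatorname{ad}W)^m(V)\subset\mathfrak B=\mathfrak B(V\oplus W)$. For $u\in W_t$ write $[u,\ell]=u\ell-(t\ell)u$.

Let $D:\mathfrak B\to W\otimes\mathfrak B$ and $D':\mathfrak B\to V\otimes\mathfrak B$ be the corresponding components of the coproduct. The kernel of $D'$ is a $G$-stable subalgebra containing $W$ and $[W,V]$. In a Nichols algebra, $D$ and $D'$ have no common kernel in positive degree. Hence **$D$ is injective on $L_m$ for $m\geq1$**.

If $\ell$ has $G$-degree $s$ and $D\ell=\sum w_j\otimes\ell_j$, multiplicativity of the coproduct gives
$$D[u,\ell]=u\otimes\ell-c^2(u\otimes\ell)+\sum_j tw_j\otimes[u,\ell_j],\tag{3.1}$$
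where $c^2(u\otimes\ell)=(tst^{-1})u\otimes t\ell$. This is the recursion of [HS2, Thm. 1.1]. In particular $DL_m\subset W\otimes L_{m-1}$, and
$$L_1\cong(1-c^2)(W\otimes V)\cong(\operatorname{ad}V)(W).$$

Let $D_y\ell$ be the component of $D\ell$ in $W_y\otimes\mathfrak B$, and put $S(\ell)=\{y\in Y:D_y\ell\neq0\}$. The same notation applies with $V$ and $W$ interchanged.

The first lemma is a version of [HV2, Prop. 5.5] and [HV3, Prop. 1.1] that looks only at the first tensor factor.

**Lemma 1.** *Let $0\ne u\in W_t$, and let $0\neq\ell\in L_m$ have degree $s$.*

(a) *$S([u,\ell])\subset t\triangleright(\{t,s\triangleright t\}\cup S(\ell))$.*

(b) *If $t\notin S(\ell)$ and $ts\neq st$, then $D_t[u,\ell]=u\otimes\ell\neq0$. If moreover $[u,[u,\ell]]=0$, then $q_W=-1$.*

(c) *If $[u,\ell]=0$ and $y\notin\{t,s\triangleright t\}$, then $(\mathrm{id}\otimes\operatorname{ad}u)D_y\ell=0$.*

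(d) *If $q_W=-1$, then $[u,[u,\ell]]=0$.*

*Proof.* Parts (a), (c) and the first claim of (b) are read off from (3.1). In (b), a second application of (3.1) gives $D_t[u,[u,\ell]]=(1+q_W)u\otimes[u,\ell]$. In (d), $u^2=0$ and $(\operatorname{ad}u)^2=\operatorname{ad}(u^2)$. ∎

**Lemma 2.** *Let $(V,W)$ be finite.*

(a) *$L_1$ is isomorphic to an entry of an object.*

(b) *$(xy)^2$ commutes with $x$ and $y$ for all $x\in X$, $y\in Y$* (cf. [HS1, Prop. 8.5]).

*Proof.* (a) The part of $\mathfrak B$ of degree $\alpha_1+\alpha_2$ is $VW+L_1$. Applying $D'$ shows that this sum is direct and that $VW\cong V\otimes W$. Comparing composition factors with (F2) gives $L_1\cong M_{\alpha_1+\alpha_2}$.

(b) By (F3), $c^2$ is a scalar on the image of $1-c^2$, so it satisfies a quadratic equation. It permutes the spaces $V_x\otimes W_y$ by conjugating $(x,y)$ with $xy$. Its orbits therefore have length at most two. ∎

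**Lemma 3.** *If $(\operatorname{ad}V)^2(W)=0$, then $X$ is commutative. Either $X$ consists of one central element, or every $y\in Y$ acts on $X$ as a transposition.*

*Proof.* We use Lemma 1 with $V$ and $W$ interchanged.

Suppose $X$ commutes with $Y$. Choose $v\in V_x$, $w\in W_y$ with $\ell=[v,w]\ne0$. Then $S(\ell)=\{x\}$. By (b), every other element of $X$ commutes with $xy$, hence with $x$. So $x$ is central.

Otherwise take $xy\ne yx$ and non-zero $v\in V_x$, $w\in W_y$. Then $\ell=[v,w]$ has $D_x\ell=v\otimes w$ and $S(\ell)=\{x,x'\}$, where $x'=xy\triangleright x$. Let $t\in X\setminus\{x,x'\}$. By (b), $t$ commutes with $xy$. By (c), $[V_t,w]=0$, so by (b) again $t$ commutes with $y$.

Thus $x$ and $y$ fix $X\setminus\{x,x'\}$ pointwise. So $x$ acts trivially on $X$, and $y$ acts as $(x\ x')$. The claim follows by conjugation. ∎

Call a finite pair *special* if

- $(\operatorname{ad}V)^2(W)=0$ and $L_4=0$, and
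- either $L_3=0$ or $(\operatorname{ad}L_3)^2(W^*)=0$.

If a special pair has $L_3\neq0$, then $R_2(V,W)=(L_3,W^*)$ is special too, by (F1). In particular **$\operatorname{supp}L_3$ is commutative**, by Lemma 3.

**Lemma 4.** *Every finite pair has an object that is special, after possibly interchanging its entries.*

This is a property of quiddity cycles; compare [CH], [Cu] and [HV2, §3], whose deletion argument we use.

*Proof.* Apply $R_1$ and $R_2$ alternately, in both directions. Let $-m_k\le-1$ be the Cartan entry used at step $k\in\mathbb Z$, and $\beta_k$ the corresponding real root. Thus $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ for $k\ge1$. Consecutive $\beta_k$ are linearly independent, and
$$\beta_{k-1}+\beta_{k+1}=m_k\beta_k .$$
We must find one of the patterns $(1,1)$, $(1,2)$, $(2,1)$, $(1,3,1)$ in $(m_k)$.

Suppose there is none. Delete each $\beta_k$ with $m_k=1$; it is the sum of its two neighbours, which are not deleted. The remaining sequence satisfies a recursion of the same form, with $m_k$ lowered by the number of deleted neighbours. All new coefficients are at least 2, and consecutive vectors are still independent. There are only finitely many real roots, so some remaining vector has maximal Euclidean length. This contradicts the strict triangle inequality. ∎

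## 4. Proof of Theorem A

### 4.1. The groups

Suppose $h,h'$ commute and conjugation by $g$ interchanges them. Put $\epsilon=hh'^{-1}$. Then
$$h\triangleright g=\epsilon g,\qquad g\triangleright\epsilon=\epsilon^{-1}.\tag{4.1}$$

This gives a surjection from $\Gamma_n$ onto the enveloping group of $Q_n$. The inclusion $Q_n\subset\Gamma_n$ induces its inverse. For $Z_3^{3,1}=\{z,y,t,t\triangleright y\}$, use $g=y$, $\epsilon=ty^{-1}$, $h=\epsilon^{-1}z$, and conversely the subset $\{\epsilon h\}\cup\langle\epsilon\rangle g\subset\Gamma_3$. The group $T$ is the enveloping group of $Z_T^{4,1}$ by definition. (These identifications are also in [HV2, §2].) Since $X\cup Y$ generates $G$, it remains only to determine the quandle.

The group $\bar G=G/Z(G)$ is the permutation group induced on $X\cup Y$. For the five quandles, in the order of Theorem A, it is $A_4$, $(\mathbb Z/2)^2$, $S_3$, $S_3$, and the dihedral group of order 8.

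Let $G$ be a quotient of $\Gamma_n$ in which $\epsilon$ has order $n\ge2$, and put $h'=\epsilon^{-1}h$. Then $g^2$ and $hh'$ are central, and $C=\langle h,\epsilon,g^2\rangle$ is abelian of index two. By (4.1), an element $s\notin C$ has class $\langle\epsilon\rangle s$. Its centralizer is $\langle s\rangle Z(G)$ and its square is central. In particular, non-central elements have abelian centralizers.

### 4.2. Special pairs with $X$ not central

We show that $X\cup Y\cong Q_n$ with $2\le n\le4$, and that $n=2$ if $L_3\neq0$.

**First, $|X|=2$.** By Lemma 3, $X$ acts trivially on itself and $Y$ acts by transpositions. Suppose $|X|\geq3$. By transitivity there are $y,t\in Y$ acting as $(12)$ and $(13)$, for some numbering of $X$.

Choose $x\in X$ moved by $y$. Lemma 1(a,b) gives $0\ne\ell_1\in L_1$ of degree $yx$ such that all elements of $S(\ell_1)$ act as $(12)$. It then gives $0\ne\ell_2\in L_2$ of degree $tyx$ such that $t$ is the only element of $S(\ell_2)$ acting as $(13)$.

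Conjugating $t$ by an element of $X$ that it moves gives $t'\neq t$, also acting as $(13)$. By Lemma 1(b), $t'tyx\in\operatorname{supp}L_3$. This element acts as $(12)$, so it does not commute with its conjugate by $t$. But $\operatorname{supp}L_3$ is commutative, a contradiction.

Hence $X=\{h,h'\}$, and (4.1) holds for all $g\in Y$. So $Y$ is a union of $k$ cosets of the normal subgroup $\langle\epsilon\rangle$, which has some order $n\geq2$.

**Second, a non-zero homogeneous $\ell\in L_m$ has $[W_t,\ell]=0$ for at most $2m$ elements $t\in Y$.** For $m=0$ this is Lemma 1(b). For $m>0$, let $s=\deg\ell$, choose $y\in S(\ell)$, and contract $D_y\ell$ with a linear form on $W_y$ to get a non-zero homogeneous $\ell'\in L_{m-1}$. By Lemma 1(c), $[W_t,\ell]=0$ forces $t\in\{y,s^{-1}\triangleright y\}$ or $[W_t,\ell']=0$. Induction proves the claim.

Thus $kn\le4$ if $L_3=0$, and $kn\le6$ in any case.

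**Third, $k=1$.** The group $G$ permutes the $k$ cosets transitively. The set $X$ acts trivially on them, and each $y\in Y$ fixes its own coset. So $k\neq2$, which settles the case $L_3=0$.

Otherwise take $s\in\operatorname{supp}L_3\subset Y^3X$. It interchanges $h$ and $h'$, so it inverts $\epsilon$. It also commutes with $h\triangleright s=\epsilon s$. Hence $n=2$ and $k\le3$. If $k=3$, the elements of $Y$ act on the cosets as transpositions, and therefore so does $s$. Then the class of $s$ is not commutative. Thus $k=1$.

### 4.3. Special pairs with $X=\{z\}$ central

Here $Y$ is not commutative, because $G$ is non-abelian. It follows that $\operatorname{supp}L_3$ is central or empty. Otherwise §4.2 would apply to $(L_3,W^*)$, whose third adjoint module is $V\ne0$, and give $|Y|=2$. But a class of two elements is commutative.

Let $t,y\in Y$ be any non-commuting elements. There is $0\neq\ell_1\in L_1$ of degree $yz$, and $S(\ell_1)=\{y\}$. Lemma 1 gives $0\ne\ell_2\in L_2$ of degree $tyz$ with
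$$S(\ell_2)\subset\{t,\ t\triangleright y,\ ty\triangleright t\}.$$
Every $r\in Y$ outside the right-hand set commutes with $ty$. Otherwise Lemma 1(b) would put the non-central element $rtyz$ in $\operatorname{supp}L_3$.

On the other hand, $ty$ moves the three distinct elements of $\Lambda=\{y,t,t\triangleright y\}$. So it moves exactly these, and $ty\triangleright t=y$. Thus any two non-commuting elements of $Y$ satisfy $tyt=yty$.

Let $r\in Y\setminus\Lambda$. It commutes with $ty$, so it preserves $\Lambda$. If it commutes with $t$, it also commutes with $y$. If not, the braid relation gives $t\triangleright r=r^{-1}\triangleright t\in\Lambda$. Since $r\neq t,y$, this forces $t\triangleright r=y$.

Hence
$$Y_0=\{t,\ y,\ t\triangleright y,\ t^{-1}\triangleright y\}$$
commutes elementwise with $Y\setminus Y_0$. It is therefore $G$-stable, so $Y=Y_0$. Each element of $Y$ thus permutes the other two or three cyclically, and $X\cup Y$ is $Z_3^{3,1}$ or $Z_T^{4,1}$.

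### 4.4. Arbitrary finite pairs

By Lemma 4 and §§4.1–4.3, either $\bar G=A_4$, or $G$ is a quotient of $\Gamma_n$ with $\epsilon$ of order $n\in\{2,3,4\}$. Let $X,Y$ now be the supports of the given pair.

**Case $n=2$.** Every class lies in a coset of the central subgroup $\langle\epsilon\rangle$. Two generating classes are therefore $\{x,\epsilon x\}$ and $\{y,\epsilon y\}$ with $xy=\epsilon yx$. They form $Q_2$.

In the remaining cases all proper subgroups of $\bar G$ are abelian, so any two non-commuting elements generate it. Lemma 2(b) gives
$$\bar x\bar y\neq\bar y\bar x\ \Longrightarrow\ (\bar x\bar y)^2=1\qquad(x\in X,\ y\in Y).\tag{4.2}$$

**Case $n=3,4$.** One class, say $Y=\langle\epsilon\rangle y$, lies outside $C$. If $X$ did too, there would be non-commuting involutions in $\bar X$ and $\bar Y$, contrary to (4.2). So $X\subset C$, and $x\in X$ acts on $Y$ as multiplication by some $\epsilon^j$.

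If $j$ is prime to $n$, then $(y,x,\epsilon^j)$ satisfy the relations of $(g,h,\epsilon)$, and we get $Q_n$. If $n=3$ and $j=0$, we get $Z_3^{3,1}$. If $n=4$ and $j$ is even, then $X\cup Y$ preserves $\{y,\epsilon^2y\}$, which is impossible.

**Case $\bar G=A_4$.** One class, say $Y$, lies over 3-cycles. Suppose $X$ is not central. Then some $\bar x,\bar y$ do not commute. By (4.2), $\bar x\bar y$ is an involution, so $\bar x$ is a 3-cycle.

This reasoning applies to every object, so no entry of any object lies over involutions. But $yx\in\operatorname{supp}L_1$ does lie over an involution, contradicting Lemma 2(a).

So $X$ is central. An element over a 3-cycle generates its centralizer together with $Z(G)$, so $Y$ maps bijectively onto $\bar Y$. We get $Z_T^{4,1}$. ∎

## 5. Proof of Theorem B

Consider any pair with support $\{z\}\cup Y\cong Z_T^{4,1}$. Elements over 3-cycles have abelian centralizers. A module supported on the class of such an element is therefore simple exactly when its components are lines.

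For $t\neq y$ in $Y$, keep the notation $\Lambda=\{y,t,t\triangleright y\}$. Let $r=t^{-1}\triangleright y$ be the fourth element of $Y$, the one commuting with $ty$.

The element $\omega=rty$ is central, since its image in $A_4$ lies in the Klein group and fixes $r$. By double transitivity it is independent of $(t,y)$. In the notation of Theorem B it is $x_1x_2x_3$. Let $\kappa$ be the scalar by which it acts on $W$.

For $w\in W_y$ and $u=ytw\in W_t$, we have
$$c^3(u\otimes w)=ytw\otimes tyt^{-1}u=\kappa\,u\otimes w.\tag{5.1}$$
If $\dim V=1$, then $c^2$ is a scalar $\lambda\neq1$ on $W\otimes V$. Condition (3) now reads
$$\dim V=1,\qquad q_W=\kappa=-1,\qquad q_V\lambda=1,\qquad\lambda^2-\lambda+1=0.\tag{5.2}$$

### 5.1. Some object of a finite pair satisfies (5.2)

By Theorem A, all objects have support $Z_T^{4,1}$.

**The non-central entry of every object has twist $-1$.** Take non-zero $\ell_1\in(L_1)_{yz}$ and $u\in W_t$, and put $\ell_2=[u,\ell_1]$. Lemma 1(b) gives $D_t\ell_2=u\otimes\ell_1$ and $[W_r,\ell_1]\ne0$. Hence $[W_r,\ell_2]\neq0$ by Lemma 1(c).

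So the simple module $L_3$ has support $\{\omega z\}$. Since $t^2yz$ is not central, $[u,[u,\ell_1]]=0$. Lemma 1(b) gives $q_W=-1$.

**The central entry.** Pass to a special object. By Lemma 3, its first entry $V$ is the central one.

Fix $0\ne w\in W_y$. Then $c^2(v\otimes w)=Fv\otimes w$, where $F=\sigma(z)\rho(y)$. Since $L_1$ is simple, $1-F$ has rank one. Let $\lambda$ be the eigenvalue of $F$ on its image. By (2.1), $L_1$ has twist $\lambda q_Vq_W$. This equals $-1$, by Lemma 2(a) and the preceding step. So $q_V\lambda=1$.

Let $\ell$ span $(\operatorname{ad}V)(W)_{zy}$. Formula (3.1), with $V$ and $W$ interchanged, gives
$$D[v,\ell]=\bigl(1-q_V^2F+q_V(1-F)\bigr)v\otimes\ell=(1+q_V)(1-q_VF)v\otimes\ell.\tag{5.3}$$
This vanishes for all $v$, because the object is special.

If $q_V\ne-1$, then $F$ is a scalar. If $q_V=-1$, then $\lambda=-1$, so $F^2=1$. Then $F=F^3$ is again a scalar, because $y^3$ is central. Since $1-F$ has rank one, $\dim V=1$.

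**The second adjoint module.** Iterating $D$ embeds $L_m$ in $W^{\otimes m}\otimes V$. Drop the one-dimensional last factor. By (3.1), $L_2$ is the image of $\varphi_2$ and $L_3$ is the image of $\varphi_3(1\otimes\varphi_2)$, where
$$\varphi_2=1-\lambda c^2+(1-\lambda)c=(1+c)(1-\lambda c),$$
$$\varphi_3=1-\lambda c_1c_2^2c_1+(1\otimes\varphi_2)c_1,$$
with $c_1=c\otimes1$ and $c_2=1\otimes c$.

The map $\varphi_2$ kills each $W_y\otimes W_y$. The other lines $W_t\otimes W_y$ form four $c$-orbits of length three, with distinct conjugate degrees. By (5.1), $c$ has minimal polynomial $\mathsf t^3-\kappa$ on the span of each orbit.

By the rank test, $L_2$ is simple if and only if
$$(1+\mathsf t)(1-\lambda\mathsf t)\ \text{ divides }\ \mathsf t^3-\kappa .$$
This says exactly that $\kappa=-1$ and $\lambda^2-\lambda+1=0$. By (F3), (5.2) follows.

### 5.2. Consequences of (5.2)

Assume only (5.2). Then $\lambda+\lambda^{-1}=1$ and $\lambda^3=-1$. We have $(\operatorname{ad}V)(W)\cong V\otimes W$, and (5.3) gives $a_{12}=-1$.

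By the rank test, $(L_2)_{tyz}$ is a line. By Lemma 1(b), it lies in $[W_{t'},L_1]$ for each $t'\in\Lambda$. So these $W_{t'}$ kill it, by Lemma 1(d). To compute $L_3$ we may therefore restrict to
$$\Omega=\bigoplus_{t\neq y}W_{t^{-1}\triangleright y}\otimes W_t\otimes W_y .$$
These twelve lines correspond to the non-constant triples with central product, so $c_1$ and $c_2$ permute them. The action is transitive: $c_2$ cycles the three lines with a given first letter, and $c_1$ sends them to lines with the three other first letters.

On $\Omega$ we have $\theta=\kappa^3=q_W^3$. Hence (2.1) gives $c_1c_2^2c_1c_2^2=1$. The operators $a=\lambda^{-1}c_1$ and $b=\lambda^{-1}c_2$ thus satisfy
$$a^3=b^3=(ab^{-1})^2=1 .$$
This is a presentation of $A_4$. So $A_4$ acts on $\Omega$ and permutes the twelve lines simply transitively.

Now $1\otimes\varphi_2=1+b+b^2$; call this operator $P$. Since $c_2P=\lambda P$,
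$$\varphi_3P=(1-\lambda^{-1})P+\lambda PaP=\lambda(P+PaP)=\lambda\sum_{\gamma\in A_4}\gamma .\tag{5.4}$$
The last step is the decomposition $A_4=\langle b\rangle\sqcup\langle b\rangle a\langle b\rangle$.

The operator (5.4) maps each of the twelve lines onto one and the same line. So $L_3$ is one-dimensional and equals $[W_r,L_2]$ for every $r\in Y$. Lemma 1(d) gives $L_4=0$, so $a_{21}=-3$.

**Both reflections satisfy (5.2).** Their supports are again $Z_T^{4,1}$.

In $R_1(V,W)\cong(V^*,V\otimes W)$, the second entry has braiding $q_V\lambda c=c$. The double braiding between the entries is $q_V^{-2}\lambda^{-1}=\lambda$.

In $R_2(V,W)=(L_3,W^*)$, dualizing preserves $q_W$ and the equation $c^3=-1$. By (2.1), $L_3\subset\Omega\otimes V$ has twist $-\lambda^3q_V=q_V$. Let $\mu$ be the scalar $c^2$ on $W\otimes L_3$. Write a generator of $L_3$ as $\ell=[u,e]$ with $u\in W_r$ and $e\in(L_2)_{tyz}$. The first term of (5.4) gives $D_r\ell=\lambda u\otimes e$. Then (3.1) gives
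$$0=D_r[u,\ell]=(1-\mu-\lambda)\,u\otimes\ell .$$
So $\mu=\lambda^{-1}$, and the double braiding between $L_3$ and $W^*$ is $\lambda$.

### 5.3. Conclusion

If one object satisfies (5.2), then all do. With §5.1 this proves (2)⇒(3).

Under (3), all objects have the same Cartan matrix, of type $G_2$. The positive roots in the orbit of $\alpha_1$ are $\alpha_1$, $\alpha_1+3\alpha_2$, $2\alpha_1+3\alpha_2$. Their modules are lines with braiding $\lambda^{-1}$, whose order is $d$. Each contributes $(d)_{\mathsf t}$.

The other positive roots are $\alpha_2$, $\alpha_1+\alpha_2$, $\alpha_1+2\alpha_2$. Their modules have tetrahedral support and $q_W=\kappa=-1$. On such a module, the operators $\tilde t=-t$ and $\tilde y=-y$ satisfy
$$\tilde t^{\,3}=\tilde y^{\,3}=1,\qquad(\tilde t^{-1}\tilde y)^2=\omega t^{-3}=1 .$$
They generate a copy of $A_4$ in which the stabilizer $\langle\tilde y\rangle$ of $W_y$ acts trivially on $W_y$. The orbit of a non-zero vector of $W_y$ is thus a basis as in (F4), and each of these roots contributes $p$.

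Now (F2) gives the Hilbert series, and hence (1). ∎

## 6. Proof of Theorem C

A *$\Gamma_n$-pair* is a pair $V=M(h,\rho)$, $W=M(g,\sigma)$, where $(g,h,\epsilon)$ are any generators of $G$ satisfying the relations of $\Gamma_n$, with $\epsilon$ of order $n$. By §4.1, $\rho$ and $\sigma$ are characters. Consider the condition
$$q_V=q_W=-1,\qquad c^4=\mathrm{id}\ \text{ on }W\otimes V.\tag{6.1}$$
Under it, $V$ has diagonal braiding with $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=\rho(h')^2=\rho(\epsilon)^{-2}$.

**Lemma 5.** *Let $(V,W)$ be a $\Gamma_n$-pair.*

(a) *On $W\otimes V$, $c^4$ is the scalar $\rho(g^2)\sigma(\epsilon^{-1}h^2)\rho(\epsilon)^{-1}$. The module $L_1$ is simple if and only if this scalar is 1, and then its twist is $-q_Vq_W$.*

(b) *Under (6.1), $a_{12}=-1$, and $R_1(V,W)$ is a $\Gamma_n$-pair satisfying (6.1).*

(c) *Under (6.1) with $n=2$, $\mathfrak B(V\oplus W)$ has Hilbert series $(1+\mathsf t)^4(1+\mathsf t^2)^2$* (cf. [HS2, Thm. 4.6]).

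*Proof.* (a) All degrees of $W\otimes V$ are conjugate to $gh$, so $\theta^2$ is the action of the central element $(gh)^2=g^2hh'$. Now (2.1) gives the scalar. Each component of $W\otimes V$ is a sum of two lines interchanged by $c^2$. On it, $1-c^2$ has rank one exactly when $c^4=1$, and then $c^2=-1$ on the image.

(b) Each component of $(\operatorname{ad}V)(W)$ is a line. It lies in $[V_x,W]$ for both $x\in X$, so $V$ kills it by Lemma 1(d).

The reflected pair $(V^*,L_1)$ is a $\Gamma_n$-pair for the generators $(hg,h^{-1},\epsilon^{-1})$, and both twists are $-1$. The degree $g$ occurs in $L_1\otimes V^*\subset W\otimes V\otimes V^*$. So $c^4=\theta^2$ is the action of $g^2$, which is $\sigma(g^2)=1$.

(c) For $n=2$ the hypotheses are symmetric in $V$ and $W$. By (b), all objects satisfy (6.1) and have Cartan type $A_2$. Each of the three root modules contributes $(1+\mathsf t)^2$ by (F4), and their total degrees are $1,1,2$. Apply (F2). ∎

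From now on $n=4$. Put $\iota=\rho(\epsilon)$, so that $\iota^2=\pm1$. By Lemma 5(a), condition (3) is (6.1) together with $\iota^2=-1$.

Fix non-zero $v\in V_h$ and $w\in W_g$. Put $\ell=[w,v]$ and $s=\epsilon g^2h$. Then
$$D\ell=w\otimes v-h'w\otimes gv,\qquad S(\ell)=\{g,\epsilon^{-1}g\},\qquad s^G=\{s,\epsilon s\}.$$

### 6.1. A finite pair satisfies (6.1)

By Lemma 1(b), $[hw,\ell]$ is a non-zero element of degree $s$. Since $L_2$ is simple and $g^2h\notin s^G$, we have $[w,[w,v]]=0$. So $q_W=-1$ by Lemma 1(b).

By Theorem A, every object is a $\Gamma_4$-pair, up to order. Thus every entry with a four-element support has twist $-1$. By Lemma 2(a), this includes $L_1$. Lemma 5(a) now gives $c^4=1$ and $q_V=-1$.

### 6.2. Under (6.1), $L_2$ is simple if and only if $\iota^2=-1$

The line $\mathbb K\ell$ equals both $[W_g,V_h]$ and $[W_{\epsilon^{-1}g},V_{h'}]$. By Lemma 1(d), $W_g$ and $W_{\epsilon^{-1}g}$ kill it. Hence $L_2$ is supported on $s^G$.

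The component $(L_2)_s$ is isomorphic to the image of $\varphi=D\circ\operatorname{ad}$ on the four-dimensional space $E=(W\otimes L_1)_s$. Put $\tau=\sigma(\epsilon^{-1}h^2)$, and let $J$ be the operator $\tau^{-1}h$ on $E$. It commutes with $\varphi$. Since $h$ permutes $Y$ cyclically, $\xi=hw\otimes\ell$ is a cyclic vector for $J$.

The central elements $\epsilon^{-1}h^2$, $g^2$, $\epsilon^2$ act on $E\subset W\otimes W\otimes V$ by $\tau^2\iota^{-1}$, $\iota\tau^{-1}$, $\iota^2$ respectively. Thus, on $E$,
$$\epsilon=\iota J^2,\qquad J^4=1,\qquad c^2=\theta=s=\iota^2J^3 .$$

Formula (3.1) gives
$$\varphi\xi=\xi-s\xi+\epsilon gw\otimes[hw,v]-\epsilon gh'w\otimes[hw,gv].$$
Since $[hw,v]=-h\ell$, the third term is $\epsilon w\otimes h\ell=J\xi$.

For the fourth term, use $gh'=hg=\epsilon gh$ and $gh\,\ell=-\ell$. These give $\epsilon gh'w=-\epsilon hw$ and $[hw,gv]=\iota\,hg\,\ell=-\iota\epsilon\ell$. So the fourth term, with its sign, is $-\iota\epsilon\xi$. Altogether,
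$$\varphi=(1+J)(1-\iota^2J^2).$$

If $\iota^2=-1$, this polynomial in $J$ divides $J^4-1$. If $\iota^2=1\neq-1$, it has the double root $-1$, and so it does not. The rank test proves the claim. Together with §6.1 and (F3), this proves (2)⇒(3).

### 6.3. Conclusion

Assume (3). Then $\varphi=1+J+J^2+J^3$ takes the same non-zero value on all $J^i\xi$. So the line $(L_2)_s$ lies in $[W_y,L_1]$ for every $y\in Y$. Lemma 1(d) gives $L_3=0$, so $a_{21}=-2$.

The pair $R_2(V,W)=(L_2,W^*)$ is a $\Gamma_4$-pair for the generators $(g^{-1},s,\epsilon^{-1})$. On the image of $\varphi$ we have $J=1$, so both $\theta$ and $\epsilon^2$ act on $L_2$ by $\iota^2=-1$. The degree $gh$ occurs in $W^*\otimes L_2$, and $(gh)^2$ acts there by the same scalar as on $W\otimes V$, namely 1. Thus $R_2(V,W)$ satisfies (3).

So does $R_1(V,W)$, by Lemma 5(b) and because $\epsilon^2$ acts on $V^*$ by $-1$. Hence all objects have the same Cartan matrix, of type $B_2$.

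By (F4), the roots $\alpha_1$ and $\alpha_1+2\alpha_2$ each contribute $f$.

The roots $\alpha_2$ and $\alpha_1+\alpha_2$ carry modules of the form $W=M(g,\sigma)$ with $\sigma(g)=-1$. Over $\langle g,\epsilon\rangle$, such a module splits into a $\Gamma_2$-pair for the generators $(g,\epsilon g,\epsilon^2)$. Both twists are $-1$. Moreover $c^4$ is the action of $(\epsilon g^2)^2$, which is $\sigma(\epsilon^2g^4)^2=1$. By Lemma 5(c), each of these roots contributes $(1+\mathsf t)^4(1+\mathsf t^2)^2$.

Now (F2) gives the Hilbert series, and hence (1). ∎
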